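\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uu}[1]{\underline{\underline{#1}}}
\newcommand{\cross}[2]{{#1}_{#2}^{\times}}
\newcommand{\gauge}[2]{{#1}_{#2}^{\times,#2}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Sequential Gauging of Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Galindo, Plavnik and Wang proved that a symmetry $G=N\rtimes H$ of a unitary modular category can be gauged in two stages, first $N$ and then $H$. We give a short proof that works for every normal subgroup $N$. A group action is recorded by arrows that carry a degree in $G$, and an arrow of degree $q\in G/N$ in the partly gauged theory is a family of such arrows indexed by the coset $q$. The axioms then hold component by component, and the two gauged theories consist of the same data. We also include a direct derivation of their formula for the $H^4$-obstruction.
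\end{abstract}

\maketitle

\section{Introduction}

The anyons of a two dimensional topological phase of matter form a unitary modular category (UMC) $\B$. To gauge a finite symmetry group $G$ of the phase, one adjoins defects to obtain a $G$-crossed braided extension $\cross{\B}{G}$, and then passes to its equivariantization $\gauge{\B}{G}$ \cite{BBCW,CGPW}. It is useful to break this process into smaller ones. The sequential gauging theorem of Cui, Galindo, Plavnik and Wang \cite[Sec.~4]{CGPW} says that for $G=N\rtimes H$ there is an $H$-crossed braided extension of $\gauge{\B}{N}$ such that
\[
\gauge{(\gauge{\B}{N})}{H}\simeq\gauge{\B}{G}
\]
as braided tensor categories. Our purpose is to give a simpler proof of this theorem (Theorem \ref{main}).

The original proof uses the complement $H$ to write down an action and a crossed braiding on the $N$-equivariantization of $\cross{\B}{G}$. It then constructs a comparison functor and its inverse. The axioms of the action and of the crossed braiding are left to the reader, and the constraints of the $G$-action are written as equalities, which can be justified by the later coherence theorem \cite{Ga}. Another route applies the de-equivariantization theorem of Kirillov and M\"uger \cite{Ki,Mu}, \cite[Theorem 4.44]{DGNO} to $\operatorname{Rep}(G/N)\subset\gauge{\B}{G}$ and then identifies the trivial component. It needs no complement, but it rests on that reconstruction theorem. For categories without a tensor product, equivariantization in stages is proved in \cite[Prop.~3.3]{BO} by strictification, coset representatives and the $2$-categorical Yoneda lemma. A counterpart for topological field theories is the pushforward of \cite{SW}.

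Our proof uses none of these tools. We regard a morphism $g_*X\to Y$ as an arrow $X\to Y$ of degree $g$. This device is due to Grothendieck \cite{Gr} and, for monoidal categories, to Fr\"ohlich and Wall \cite{FW}; see also \cite{CGO}. A crossed braiding becomes a rule $[X,a]$ that takes an object of flux $g$ and an arrow of degree $g$. The idea of the proof is to \emph{use a whole coset at once}. For $q\in G/N$, a $q$-arrow between $N$-equivariant objects is a compatible family $a=(a_g)_{g\in q}$, and
\[
[X,a]=\bigoplus_{g\in q}\,[X_g,a_g].
\]
Each axiom for $G/N$ is then the same axiom for $G$, taken componentwise. A $G/N$-equivariant structure is a $G$-equivariant structure with its index set cut into cosets, so there is no comparison functor to construct. The argument applies as it stands to nonsplit extensions, nonstrict actions and unitary categories. We have not seen it elsewhere, but we claim novelty only for the proof and not for the statement.

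The other technical result of \cite{CGPW} is a formula for the $H^4$-obstruction, obtained there from the obstruction theory of quasi-trivial extensions and \cite[Prop.~8.15]{ENO}. We derive it without either input (Theorem \ref{H4}). Here the method is not ours: twisting the tensor product and measuring the failure of the pentagon goes back to \cite[Sec.~8.7]{ENO} and is developed in \cite{BC,ABK,DGPRZ}. We only arrange the computation compactly.

Sec.~2 fixes definitions, and Sec.~3 restates them in terms of arrows. Sequential gauging is proved in Sec.~4. Sec.~5, which is independent of Secs.~3 and 4, treats the $H^4$-obstruction. Sec.~6 illustrates the split and the nonsplit case.

\section{Preliminaries}

Groups are finite and categories are $\mathbb{C}$-linear. Juxtaposition means tensor product for objects and composition for morphisms. Associativity and unit constraints are omitted unless named.

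\subsection{Crossed braided extensions}
An action of $G$ on a fusion category $\C$ consists of tensor autoequivalences $g_*$, with $e_*=\operatorname{Id}$ and tensor structures $\psi^g:g_*(XY)\to g_*(X)g_*(Y)$, and of associative and unital tensor isomorphisms $\theta_{g,h}:g_*h_*\to(gh)_*$.

A \emph{$G$-crossed braided extension} of a braided fusion category $\B$ is a faithfully graded fusion category $\C=\bigoplus_{g\in G}\C_g$ with $\C_e=\B$, an action such that $k_*\C_g\subset\C_{kgk^{-1}}$, and natural isomorphisms $c_{X,Y}:XY\to g_*(Y)X$ for $X\in\C_g$, $Y\in\C$, extending the braiding of $\B$. Up to the evident insertions of $\psi$ and $\theta$, one requires \cite[Def.~4.41]{DGNO}:
\begin{itemize}
\item[(C1)] $k_*(c_{X,Y})=c_{k_*X,k_*Y}$;
\item[(C2)] $c_{XX',Y}=(c_{X,h_*Y}\otimes\id)(\id\otimes c_{X',Y})$ for $X'\in\C_h$;
\item[(C3)] $c_{X,YZ}=(\id\otimes c_{X,Z})(c_{X,Y}\otimes\id)$.
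\end{itemize}
Objects of $\C_g$ are said to have \emph{flux} $g$, and $X_g$ denotes the part of $X$ of flux $g$. The extension is unitary if $\C$ is a unitary fusion category, the functors $g_*$ commute with $\dagger$, and all constraints are unitary.

\subsection{Gauging}\label{gauging}
Two standard facts enter the definition of gauging, and hence the statement of the theorem. As in \cite{CGPW}, the unitary setting is that of \cite{GHR}.

First, the equivariantization $\C^G$ of a (unitary) fusion category is a (unitary) fusion category, and it is braided if $\C$ is $G$-crossed braided \cite[Sec.~4]{DGNO}. Its definition is recalled in Sec.~\ref{equiv}.

Second, up to equivalence, $G$-crossed braided extensions of $\B$ correspond bijectively to tri-homomorphisms $\uu{\rho}:\uu{G}\to\uu{\Pic(\B)}$ into the $3$-group of invertible $\B$-module categories \cite[Theorem 7.12]{ENO}. An extension $\C$ corresponds to $g\mapsto\C_g$, with the structure given by the tensor product and the associativity constraint of $\C$. One writes $\cross{\B}{G}=\C$, and the \emph{gauged theory} is $\gauge{\B}{G}=\C^G$.

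\section{Gauging in Terms of Arrows}

This section is a change of notation that absorbs $\psi$ and $\theta$.

\subsection{Actions}
Let $G$ act on $\C$. A \emph{$g$-arrow} $X\to Y$, or arrow of \emph{degree} $g$, is a morphism $g_*X\to Y$. A $g$-arrow $f$ and an $h$-arrow $r$ compose to the $gh$-arrow $f\circ g_*(r)\circ\theta_{g,h}^{-1}$. Two $g$-arrows $f,f'$ have the tensor product $(f\otimes f')\circ\psi^g$. Let $1_g:\unit\to\unit$ be the $g$-arrow given by the unit constraint of $g_*$, and let $t_g:X\to g_*X$ be the $g$-arrow given by the identity morphism. The following properties hold.
\begin{itemize}
\item[(A1)] The arrows form a category in which composition is bilinear, degrees multiply, and the $e$-arrows are the morphisms of $\C$.
\item[(A2)] The tensor product of arrows of equal degree is bilinear, extends that of $\C$, and respects composition. We have $1_e=\id$ and $1_g1_h=1_{gh}$. The associativity and unit constraints are natural for arrows of every degree.
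\item[(A3)] For each $g$, every object is the source of an invertible $g$-arrow.
\end{itemize}
Indeed, (A1) restates the associativity of $\theta$, (A2) says that the $g_*$ are tensor functors and the $\theta_{g,h}$ tensor transformations, and $t_g$ gives (A3). The converse is also classical \cite{Gr,FW,CGO}.

\begin{lem}\label{action}
Every system of arrows on $\C$ satisfying (A1)--(A3) comes from an action of $G$.
\end{lem}

\begin{proof}
Choose invertible $g$-arrows $t_g:X\to g_*X$, with $t_e=\id$, and put
\begin{equation}\label{t}
g_*(f)=t_gft_g^{-1},\qquad \theta_{g,h}=t_{gh}(t_gt_h)^{-1},\qquad \psi^g=(t_g\otimes t_g)t_g^{-1},
\end{equation}
with unit constraint $1_gt_g^{-1}$. In each diagram required of an action, the $t$'s identify every vertex with an object to which no $g_*$ has been applied. They turn $\theta$, $\psi$ and the unit constraint of $g_*$ into identities, and $g_*(f)$ into $f$. So the diagrams commute. Every $g$-arrow is uniquely $t_g$ followed by a morphism, and \eqref{t} gives the rules above for composition and tensor product.
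\end{proof}

\subsection{Crossed braidings}
Suppose that $\C$ is $G$-graded and $k_*\C_g\subset\C_{kgk^{-1}}$. This condition says that $k$-arrows carry flux $g$ to flux $kgk^{-1}$.

\begin{lem}\label{bracket}
A crossed braiding on $\C$ is the same as a rule that assigns to each $X\in\C_g$ and each invertible $g$-arrow $a:Y\to Y'$ an isomorphism $[X,a]:XY\to Y'X$ of $\C$, subject to the following identities whenever they make sense.
\begin{itemize}
\item[(B1)] $[X_1,a_1](f\otimes r)=(r'\otimes f)[X,a]$, if $f:X\to X_1$, $r$ and $r'$ are arrows of one degree and $a_1r=r'a$.
\item[(B2)] $[XX',aa']=([X,a]\otimes\id)(\id\otimes[X',a'])$.
\item[(B3)] $[X,a\otimes a']=(\id\otimes[X,a'])([X,a]\otimes\id)$.
\end{itemize}
\end{lem}

\begin{proof}
The correspondence is $c_{X,Y}=[X,t_g]$ and $[X,st_g]=(s\otimes\id)c_{X,Y}$, for $s$ an isomorphism of $\C$. The second formula is an instance of (B1) in degree $e$, and given this formula, (B1) in degree $e$ is the naturality of $c$. Every $k$-arrow is $t_k$ followed by a morphism. So, by naturality, it suffices to test (B1) with $f,r,r'$ equal to $t_k$, and all three identities with $a,a'$ among the $t$'s. By \eqref{t} they then become (C1), (C2) and (C3), with $\psi$ and $\theta$ inserted.
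\end{proof}

\subsection{Equivariantization}\label{equiv}
An object of $\C^G$ is a pair $(X,u)$, where the $u_g:X\to X$ are $g$-arrows with $u_e=\id$ and $u_gu_h=u_{gh}$. A morphism $(X,u)\to(Y,v)$ is a morphism $f$ of $\C$ with $fu_g=v_gf$ for all $g$. The tensor product is $(XY,(u_g\otimes v_g)_g)$, with the constraints of $\C$. If $\C$ is crossed braided, the braiding of $\C^G$ is
\begin{equation}\label{braiding}
\bigoplus_{g\in G}\,[X_g,v_g]:XY\to YX.
\end{equation}

In the unitary case we call an arrow unitary if the morphism $g_*X\to Y$ is, and the $u_g$ are required to be unitary. Unitary arrows are closed under composition, inverses, tensor products and direct sums. They include $t_g$ and $1_g$, and $[X,a]$ is unitary when $a$ is.

\section{Sequential Gauging}

Let $\C=\cross{\B}{G}$ be a $G$-crossed braided extension of $\B$, let $N$ be a normal subgroup of $G$, and put $Q=G/N$. We make $\D=\C^N$ into a $Q$-crossed braided extension of $\gauge{\B}{N}$ and observe that $\D^Q=\C^G$.

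For a coset $q\in Q$, define a \emph{$q$-arrow} $f:(X,u)\to(Y,v)$ between objects of $\D$ to be a family of $g$-arrows $f_g:X\to Y$, $g\in q$, such that
\begin{equation}\label{family}
f_{ng}=v_nf_g,\qquad f_{gn}=f_gu_n\qquad(n\in N).
\end{equation}
Compose and tensor these by
\begin{equation}\label{ops}
(f'f)_{g'g}=f'_{g'}f_g,\qquad (f\otimes f')_g=f_g\otimes f'_g.
\end{equation}

\begin{lem}\label{Qaction}
These arrows satisfy (A1)--(A3), so $Q$ acts on $\D$.
\end{lem}

\begin{proof}
Composition is well defined: any other factorization of $g'g$ over the same two cosets is $(g'n)(n^{-1}g)$, and it gives $f'_{g'}v_nv_n^{-1}f_g$. Both operations preserve \eqref{family}. The identity of $(X,u)$ is the family $u$, and we set $1_q=(1_g)_{g\in q}$. An arrow of trivial degree is determined by $f_e$, which is subject only to $v_nf_e=f_eu_n$; so it is a morphism of $\D$. The identities in (A1) and (A2) now hold componentwise, by \eqref{ops}.

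An arrow is invertible exactly when its components are, with $(f^{-1})_{g^{-1}}=f_g^{-1}$. For (A3), pick $g\in q$, taking $g=e$ if $q=N$, and put
\begin{equation}\label{lift}
v_n=t_gu_{g^{-1}ng}t_g^{-1},\qquad f_{gn}=t_gu_n.
\end{equation}
Then $(g_*X,v)\in\D$, and $f:(X,u)\to(g_*X,v)$ is an invertible $q$-arrow.
\end{proof}

Let $\D_q$ consist of the $(X,u)$ with $X\in\bigoplus_{g\in q}\C_g$. For such an object and an invertible $q$-arrow $a:(Y,v)\to(Y',v')$, define
\begin{equation}\label{sum}
[X,a]=\bigoplus_{g\in q}\,[X_g,a_g]:XY\to Y'X.
\end{equation}

\begin{lem}\label{Qcrossed}
With this structure, $\D$ is a $Q$-crossed braided extension of $(\bigoplus_{n\in N}\C_n)^N$. It is unitary if $\C$ is.
\end{lem}

\begin{proof}
Each $u_n$ carries $X_g$ to $X_{ngn^{-1}}$, and $ngn^{-1}\in gN$. Hence $\D=\bigoplus_q\D_q$. This grading respects tensor products, and $p$-arrows carry flux $q$ to flux $pqp^{-1}$, because the same is true in $\C$. It is faithful: for $0\ne X\in\C_g$, the object $\bigoplus_{m\in N}m_*X$, with $u_n=t_{nm}t_m^{-1}$ on the summand $m$, lies in $\D_{gN}$.

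Let $f:X\to X_1$, $r$ and $r'$ be $p$-arrows with $a_1r=r'a$, as in (B1). For $k\in p$ and $g\in q$, the component $f_k$ carries $X_g$ to $(X_1)_{kgk^{-1}}$, and \eqref{ops} gives
\[
(a_1)_{kgk^{-1}}\,r_k=(a_1r)_{kg}=(r'a)_{kg}=r'_k\,a_g.
\]
Applying (B1) in $\C$ and summing over $g\in q$, we get
\begin{equation}\label{natural}
[X_1,a_1](f_k\otimes r_k)=(r'_k\otimes f_k)[X,a].
\end{equation}
When $f,r,r'$ are the identity arrows $u,v,v'$, this says that $[X,a]$ is a morphism of $\D$. In general it is (B1) for $\D$. On the summand $X_gX'_h$ we have $(aa')_{gh}=a_ga'_h$, so (B2) for $\D$ is (B2) for $\C$. On the summand $X_g$ we have $(a\otimes a')_g=a_g\otimes a'_g$, so (B3) for $\D$ is (B3) for $\C$. By Lemma \ref{bracket}, \eqref{sum} is a crossed braiding. For $q=N$ and $a=v$ it is the braiding \eqref{braiding} of $(\bigoplus_{n\in N}\C_n)^N$.

Suppose that $\C$ is unitary, and use the arrows \eqref{lift} in Lemma \ref{action}. Then $q_*$ acts on morphisms as $g_*$ does, so it commutes with $\dagger$. The arrows \eqref{lift} have unitary components, so the constraints \eqref{t} and the crossed braiding \eqref{sum} are unitary.
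\end{proof}

\begin{thm}\label{main}
Let $\B$ be a braided fusion category, let $\uu{\rho}:\uu{G}\to\uu{\Pic(\B)}$ be a tri-homomorphism, and let $N$ be a normal subgroup of $G$ with quotient $Q$. Let $\gauge{\B}{N}$ be the gauged theory of the restriction $\uu{\rho_1}$ of $\uu{\rho}$ to $N$. Then there is a tri-homomorphism $\uu{\rho_2}:\uu{Q}\to\uu{\Pic(\gauge{\B}{N})}$ such that
\[
\gauge{(\gauge{\B}{N})}{Q}\simeq\gauge{\B}{G}
\]
as braided tensor categories. In the unitary setting, $\uu{\rho_2}$ and the equivalence are unitary. In particular, this holds for a UMC $\B$ and $G=N\rtimes H$, with $Q=H$.
\end{thm}

\begin{proof}
Let $\C$ be the extension corresponding to $\uu{\rho}$. By the description in Sec.~\ref{gauging}, $\bigoplus_{n\in N}\C_n$ corresponds to $\uu{\rho_1}$. So by Lemma \ref{Qcrossed}, $\D$ is a $Q$-crossed braided extension of $\gauge{\B}{N}$. Let $\uu{\rho_2}$ be its tri-homomorphism. We must compare $\D^Q$ with $\C^G$.

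An object of $\D^Q$ is an object $(X,u)$ of $\D$ with $q$-arrows $U^q:(X,u)\to(X,u)$ such that $U^N=u$ and $U^pU^q=U^{pq}$. The cosets partition $G$, so the components of the $U^q$ form one family $(u_g)_{g\in G}$ extending $u$. By \eqref{ops}, the condition on the $U^q$ reads $u_gu_h=u_{gh}$. Conversely, any $G$-equivariant structure satisfies \eqref{family} on each coset. Thus $\D^Q$ and $\C^G$ have the same objects. In the unitary case, $U^q$ is unitary exactly when its components are, since this is so for \eqref{lift}.

In both categories a morphism is a morphism $f$ of $\C$ with $fu_g=v_gf$ for all $g\in G$, the tensor product is given by $u_g\otimes v_g$, and the constraints and $\dagger$ are those of $\C$. Finally, by \eqref{braiding} and \eqref{sum}, the braiding of $\D^Q$ is
\[
\bigoplus_{q\in Q}\ \bigoplus_{g\in q}\,[X_g,v_g]=\bigoplus_{g\in G}\,[X_g,v_g],
\]
which is the braiding of $\C^G$.
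\end{proof}

\section{The $H^4$-Obstruction}

\subsection{The twisted symmetry}
Let $\C$ be a $G$-crossed braided extension of $\B$, which we may take to be skeletal. Its components and tensor product give a $2$-group homomorphism $\ul{\rho}:\ul{G}\to\ul{\Pic(\B)}$. Let $\omega\in Z^2(G,\Inv(\B))$, where $\Inv(\B)$ is the $G$-module of invertible objects. The twisted homomorphism $\omega\rhd\ul{\rho}$ has the same module categories and the products
\[
X\odot Y=\omega_{g,h}XY\qquad(X\in\C_g,\ Y\in\C_h).
\]
These are left $\B$-module functors through $c_{b,\omega_{g,h}}$, $b\in\B$.

The obstruction is defined as follows \cite[Sec.~8.6, Theorem 8.8]{ENO}. Choose isomorphisms $(X\odot Y)\odot Z\to X\odot(Y\odot Z)$ compatible with the $\B$-module structures. Going around the pentagon gives a scalar for each $(g_1,g_2,g_3,g_4)$. These scalars form a $4$-cocycle whose class does not depend on the choice. The class vanishes exactly when $\omega\rhd\ul{\rho}$ lifts to a tri-homomorphism, that is, can be gauged. Reversing the direction of travel inverts the class.

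\subsection{The formula}
Write $\omega_{1,23}$ for $\omega_{g_1,g_2g_3}$, and so on, and put
\[
x=(g_1g_2)_*\omega_{3,4},\quad y=(g_1)_*\omega_{2,34},\quad z=(g_1)_*\omega_{2,3},\quad w=(g_1)_*\omega_{23,4}.
\]
On invertible objects, $c$, $\psi$, $\theta$ and the associativity constraint $\alpha:(XY)Z\to X(YZ)$ are scalars. They lie in $U(1)$ in the unitary case.

\begin{thm}[{\cite[Sec.~5]{CGPW}}]\label{H4}
The $H^4$-obstruction of $\omega\rhd\ul{\rho}$ is represented by
\begin{align*}
O_4(g_1,g_2,g_3,g_4)={}&\theta_{g_1,g_2}(\omega_{3,4})\;c_{x,\omega_{1,2}}\;
\frac{\psi^{g_1}_{(g_2)_*\omega_{3,4},\,\omega_{2,34}}}{\psi^{g_1}_{\omega_{2,3},\,\omega_{23,4}}}\\
&\times\frac{\alpha_{x,y,\omega_{1,234}}\ \alpha_{\omega_{1,2},x,\omega_{12,34}}\ \alpha_{z,\omega_{1,23},\omega_{123,4}}}
{\alpha_{x,\omega_{1,2},\omega_{12,34}}\ \alpha_{\omega_{1,2},\omega_{12,3},\omega_{123,4}}\ \alpha_{z,w,\omega_{1,234}}}.
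\end{align*}
So $\omega\rhd\ul{\rho}$ can be gauged if and only if $O_4$ is a coboundary.
\end{thm}

\begin{proof}
Since $\omega$ is a cocycle, there are isomorphisms $\nu_{g,h,k}:\omega_{gh,k}\,\omega_{g,h}\to\omega_{g,hk}\,g_*(\omega_{h,k})$. Take as associativity isomorphism
\[
\omega_{gh,k}\,\omega_{g,h}XYZ\xrightarrow{\ \nu\ }\omega_{g,hk}\,g_*(\omega_{h,k})XYZ
\xrightarrow{\ c_{X,\omega_{h,k}}^{-1}\ }\omega_{g,hk}X\omega_{h,k}YZ.
\]
It is compatible with an object $b\in\B$ placed on either side of $X$, by (C2) for $bX$ and $Xb$, together with (C3) and naturality for $c_{b,-}$. It does not involve $Y$ or $Z$. So it respects the module structures.

Let $X_i\in\C_{g_i}$. In each bracketing of $X_1\odot X_2\odot X_3\odot X_4$, move the $\omega$'s to the left by the maps $c_{X_i,-}$, keeping their order. The result is $\Omega_jX_1X_2X_3X_4$, where
\[
\begin{array}{ll@{\qquad}ll}
((12)3)4:&\Omega_1=\omega_{123,4}\,\omega_{12,3}\,\omega_{1,2},&
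1(2(34)):&\Omega_4=\omega_{1,234}\,y\,x,\\
(1(23))4:&\Omega_2=\omega_{123,4}\,\omega_{1,23}\,z,&
(12)(34):&\Omega_5=\omega_{12,34}\,\omega_{1,2}\,x.\\
1((23)4):&\Omega_3=\omega_{1,234}\,w\,z,&&
\end{array}
\]
The edges of the pentagon now act on the $\Omega_j$ alone:
\begin{gather*}
\Omega_1\xrightarrow{\id\otimes\nu_{1,2,3}}\Omega_2\xrightarrow{\nu_{1,23,4}\otimes\id}\Omega_3
\xrightarrow{\id\otimes\psi^{g_1}(g_1)_*(\nu_{2,3,4})(\psi^{g_1})^{-1}}\Omega_4,\\
\Omega_1\xrightarrow{\theta_{g_1,g_2}(\omega_{3,4})^{-1}(\id\otimes c_{\omega_{1,2},x}^{-1})(\nu_{12,3,4}\otimes\id)}\Omega_5
\xrightarrow{\nu_{1,2,34}\otimes\id}\Omega_4.
\end{gather*}
Indeed, moving the $\omega$'s to the left cancels the inverse crossing in each edge, with two modifications. On $\Omega_3\to\Omega_4$, the map $\nu_{2,3,4}$ passes across $X_1$, and we use naturality and (C3). On $\Omega_1\to\Omega_5$, the inverse crossing is with $\omega_{1,2}X_1X_2$, so by (C2) the crossing with $\omega_{1,2}$ and the factor $\theta$ remain.

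To evaluate this loop, reverse the three factors of each $\Omega_j$ by the positive half twist. This turns $\id\otimes\varphi$ into $\varphi'\otimes\id$ and $\varphi\otimes\id$ into $\id\otimes\varphi'$, where $\varphi'=c\varphi c^{-1}$. In particular $c_{\omega_{1,2},x}$ becomes $c_{x,\omega_{1,2}}$. Choose $\nu$ so that every $\nu'$ is an identity of the skeleton. Since $(g_1)_*$ is braided, the loop $\Omega_4\to\Omega_5\to\Omega_1\to\Omega_2\to\Omega_3\to\Omega_4$ becomes, with $\alpha$ restored,
\begin{align*}
(xy)\omega_{1,234}&\xrightarrow{\alpha}x(y\omega_{1,234})=x(\omega_{1,2}\omega_{12,34})
\xrightarrow{\alpha^{-1}}(x\omega_{1,2})\omega_{12,34}\xrightarrow{c\,\theta}(\omega_{1,2}x)\omega_{12,34}\\
&\xrightarrow{\alpha}\omega_{1,2}(x\omega_{12,34})=\omega_{1,2}(\omega_{12,3}\omega_{123,4})
\xrightarrow{\alpha^{-1}}(\omega_{1,2}\omega_{12,3})\omega_{123,4}=(z\omega_{1,23})\omega_{123,4}\\
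&\xrightarrow{\alpha}z(\omega_{1,23}\omega_{123,4})=z(w\omega_{1,234})
\xrightarrow{\alpha^{-1}}(zw)\omega_{1,234}\xrightarrow{\psi\psi^{-1}}(xy)\omega_{1,234}.
\end{align*}
The product of the labels is $O_4$.
\end{proof}

\begin{rem}
The computation uses $c_{X,b}$ only for $b\in\B$, and only through naturality, (C2) and (C3). For any braided action of $G$ on $\B$, gaugeable or not, the crossed product $\B\rtimes G$ has such maps, namely $c_{b'[g],b}=c_{b',g_*b}\otimes\id_{[g]}$. Hence the same cocycle obstructs the quasi-trivial extension obtained by twisting $\B\rtimes G$ by $\omega$. This is the other form in which the formula appears in \cite[Sec.~5]{CGPW}.
\end{rem}

\section{Examples}

\subsection{Semidirect products}
Let $G=N\rtimes H$, and take $g=h\in H$ in \eqref{lift}. Then $h$ sends $(X,u)$ to $h_*X$ with the equivariant structure $n\mapsto h_*(u_{h^{-1}nh})$. The crossed braiding \eqref{sum} with $(Y,v)$ is $(h_*(v_n)\otimes\id)\,c_{X_{hn},Y}$ on the summand $X_{hn}$. These are the formulas of \cite[Sec.~4]{CGPW}. So the intermediate theory constructed here is the one used there to gauge $S_3=\Z_3\rtimes\Z_2$ on $SO(8)_1$.

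\subsection{A nonsplit extension}
Let $\B=\operatorname{Vec}$, $G=\Z_4$ and $N=\{0,2\}$, and let $\C=\operatorname{Vec}_{\Z_4}$ with trivial constraints. Then $\gauge{\B}{N}$ is the toric code. Its electric charge is $(\unit,u)$ with $u_2=-1$. For $q=\{1,3\}$, the scalars $f_1=1$ and $f_3=-1$ form a $q$-arrow from this object to itself. We have $(ff)_0=f_1f_3=-1$, so the symmetry $Q=\Z_2$ squares to $-1$ on the electric charge. Thus the nontrivial extension class appears as symmetry fractionalization. By Theorem \ref{main}, gauging this symmetry of the toric code gives $\C^G=\mathcal{Z}(\operatorname{Vec}_{\Z_4})$.

\end{document}
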